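# Critical Couplings for Flux Fractionalization of SU(*N*) Fermions

Claude

*Autonomous unpublished manuscript*

**Abstract.** At infinite repulsion, the persistent current of $N_p$ SU($N$) fermions on a ring has a period of $1/N_p$ flux quanta. We determine how this fractionalization sets in at finite repulsion. For the Gaudin–Yang–Sutherland gas with many particles, we prove an asymptotic formula for the lowest energy at every angular momentum, without the string hypothesis. It yields two sharp critical couplings. Up to $\gamma_1=2\pi^2N_p/3$, a value independent of $N$, the angular momentum per particle is locked to plateaus $1/N$ apart. Above $\gamma_1$ it unlocks and obeys Kepler's equation. Its last macroscopic jump closes at $\gamma_2=\gamma_1\pi/[N\sin(\pi/N)]$. The amplitude of the current across both transitions follows in closed form.

---

The flux period of a persistent current reveals how many particles move together, which makes it a useful probe of ultracold matter [1]. Chetcuti, Haug, Kwek and Amico [2] showed that flux creates spinons in the ground state of repulsive SU($N$) fermions. At infinite repulsion the period falls to $1/N_p$, as it does for two colours [3,4]. From systems with a few particles per colour, they gave $\gamma\gg1$ as the condition for this effect, where $\gamma$ is the interaction strength divided by the density. Later SU($N$) work has mainly treated small systems or the impenetrable limit [1,5].

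More is known for $N=2$. Building on Ref. [4], Kusmartsev and Takahashi [6] found that the $1/N_p$ oscillations ride on an envelope given by the des Cloizeaux–Pearson dispersion [7]. They placed the purely fractional regime at $\gamma\gtrsim N_p^3$, and had the two periods coexisting down to $\gamma\gg1$. Luttinger-liquid theory instead gives period $1/2$ for large rings [4,8]. We know of no work that locates the boundary between these pictures. On the rigorous side, the SU($N$) spin chain is known to govern the leading correction to the total ground-state energy [9]. That correction is $N_p$ times larger than the energy differences that decide the current.

Here we solve the problem at large $N_p$ for every $N$. *The condition $\gamma\gg1$ does not suffice: fractionalization beyond $1/N$ begins at a sharp coupling proportional to $N_p$.*

***Methods –*** We consider $N_p$ fermions with $N\ge2$ colours on a ring of length $L$,

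$$
\mathcal H=\sum_j\Big(-i\partial_j-\frac{2\pi\phi}{L}\Big)^2+2c\sum_{j<l}\delta(x_j-x_l),\qquad \rho=\frac{N_p}{L},\quad \gamma=\frac c\rho>0 .
\tag{1}
$$

This is the dilute limit of the Hubbard ring of Ref. [2], with $t=1$ and $U=2c$. All colour populations are allowed. Every SU($N$) multiplet meets the most balanced sector, so restricting to that sector changes nothing.

Let $X\in\mathbb Z$ be the total angular momentum and $\ell=X/N_p$. By Galilean invariance [10],

$$
E_0(\phi)=\min_X\Big[\Big(\frac{2\pi}{L}\Big)^2N_p(\ell-\phi)^2+e(X)\Big],\qquad
I=-\frac{\partial E_0}{\partial\phi}=2\Big(\frac{2\pi}{L}\Big)^2N_p(\ell-\phi).
\tag{2}
$$

The yrast line $e(X)=e(X+N_p)$ is the lowest energy at given $X$, with the centre-of-mass motion removed. At $c=\infty$ it is constant, and $I$ is a sawtooth of period $1/N_p$ and amplitude $I_\infty=(2\pi/L)^2$.

We bound $e(X)$ from above with explicit Bethe states. We bound it from below through the analytic properties shared by *all* transfer-matrix eigenvalues, so no classification of Bethe roots is needed.

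***Yrast line at strong repulsion –*** Let $\varepsilon$ be the $2\pi/N$-periodic extension of the softest spinon branch of Sutherland's chain [11],

$$
\varepsilon(q)=\frac{2\pi}{N}\,\frac{\cos(q-\pi/N)-\cos(\pi/N)}{\sin(\pi/N)},\qquad 0\le q\le\frac{2\pi}N .
\tag{3}
$$

With $\psi$ the digamma function, define

$$
\mathcal J=\frac{2\pi^2\rho^2}{3\gamma},\quad
\phi_0=\frac{N_p-N}{2N},\quad
L_*=L\Big[1+\frac{2[\psi(1)-\psi(1/N)]}{N\gamma}\Big],\quad
e_*=\frac{\pi^2N_p(N_p^2-1)}{3L_*^2}.
$$

The constant $e_*$ reproduces the known strong-coupling expansion [12].

**Theorem 1.** *Fix $N\ge2$, and let $N_p\to\infty$ with $\gamma/\sqrt{N_p}\to\infty$. Then, uniformly in $X$,*

$$
e(X)=e_*+\mathcal J\Big[\varepsilon\big(2\pi(\ell-\phi_0)\big)+o(1)\Big].
\tag{4}
$$

The proof is in the Supplementary material.

***Persistent current across the critical couplings –*** Put

$$
\gamma_1=\frac{2\pi^2}{3}N_p,\qquad \gamma_2=\frac{\pi/N}{\sin(\pi/N)}\,\gamma_1,\qquad g=\frac{\gamma}{\gamma_1}.
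\tag{5}
$$

Since $\rho^2/N_p=g\mathcal J$, Eqs. (2) and (4) give

$$
\frac{E_0(\phi)-e_*}{\mathcal J}=\min_{\ell\in\mathbb Z/N_p}\Big[4\pi^2g(\ell-\phi)^2+\varepsilon\big(2\pi(\ell-\phi_0)\big)\Big]+o(1).
\tag{6}
$$

The points $\phi_0+\mathbb Z/N$ divide the flux axis into cells. In a cell with centre $\phi_c$, write $\phi=\phi_c+\Phi/2\pi$ and $\ell=\phi_c+Q/2\pi$.

**Theorem 2.** *Let $N_p\to\infty$ at fixed $g>0$ and fixed $\Phi$, with $0<|\Phi|\le\pi/N$. In the ground state, $Q$ converges to the number with the sign of $\Phi$ that satisfies*

$$
|Q|=\frac\pi N\quad\text{if }\ |\Phi|\ge\frac\pi N\Big(1-\frac{\gamma_1}{\gamma}\Big),
\qquad\qquad
Q-\frac{\gamma_2}{\gamma}\sin Q=\Phi,\ \ |Q|<\frac\pi N\quad\text{otherwise.}
\tag{7}
$$

*The amplitude of the current is*

$$
I_{\max}=I_\infty\,\frac{N_p}{N}\,\min\Big(1,\frac{\gamma_1}{\gamma}\Big)\,[1+o(1)].
\tag{8}
$$

*Proof.* By uniformity in (6), every limit point of $Q$ minimizes the limiting function. Since $\varepsilon\ge0$ vanishes at the ends of the cell, the minimizer lies in the cell. There the function is $g[(Q-\Phi)^2+2(\gamma_2/\gamma)\cos Q]$ plus a constant.

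For $\Phi>0$ the minimizer is positive. The derivative is $2g[v(Q)-\Phi]$, where $v(Q)=Q-(\gamma_2/\gamma)\sin Q$. On $[0,\pi/N]$ the function $v$ is convex, with $v(0)=0$ and $v(\pi/N)=(\pi/N)(1-1/g)$. So $v-\Phi$ changes sign at most once, which gives (7).

For $g\le1$, the supremum of $|Q-\Phi|$ is $\pi/N$. For $g>1$ it is $\pi/(Ng)$, reached at the edge of the plateau. Equation (2) then gives (8). ∎

There are thus three regimes.

*i)* For $\gamma\le\gamma_1$, $\ell$ is locked to $\phi_0+\mathbb Z/N$. Only a vanishing fraction of the $N_p$ angular momenta per flux quantum ever reaches the ground state.

*ii)* For $\gamma_1<\gamma<\gamma_2$, the plateaus cover a fraction $\gamma_1/\gamma$ of the flux axis. Between them $\ell$ follows Kepler's equation with eccentricity $\gamma_2/\gamma$. It still jumps by $Q_*/\pi$ at each cell centre, where $\sin Q_*/Q_*=\gamma/\gamma_2$. The jump closes as $(\gamma_2-\gamma)^{1/2}$.

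*iii)* For $\gamma\ge\gamma_2$, the limiting $\ell(\phi)$ is continuous, and the ground-state values of $\ell$ become dense.

Equation (6) also covers the ranges on either side. For $\sqrt{N_p}\ll\gamma\ll N_p$, it forces $\ell$ to lie within $o(1)$ of $\phi_0+\mathbb Z/N$. For $N_p\ll\gamma\ll N_p^3$ it becomes

$$
E_0(\phi)=e_*+\mathcal J\big[\varepsilon(2\pi(\phi-\phi_0))+o(1)\big],
$$

which proves the envelope of Ref. [6] and extends it to every $N$. Taking mean slopes shows that (8) remains a lower bound there. The current therefore cannot approach the infinite-repulsion sawtooth while $\gamma\ll N_p^2$.

The parity effect is carried by $\phi_0$. With $M$ particles per colour, $\phi_0=(M-1)/2$. For odd $N$, changing the parity of $M$ shifts the landscape by half a cell. For even $N$, it has no effect at leading order.

***Conclusions –*** Flux fractionalization in a large SU($N$) ring proceeds through two transitions, at the couplings (5). They result from the competition between rigid rotation, which costs $\rho^2/N_p$, and a spinon, which costs $\rho^2/\gamma$. The first shows up as a kink in the current amplitude, at the same value of $\gamma/N_p$ for all $N$.

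The results concern the continuum gas with $\gamma\gg\sqrt{N_p}$. They determine $\ell$ up to $o(1)$ and do not count individual branches of width $1/N_p$. The lattice at finite filling is not covered.

---

# Supplementary material

This supplement proves Theorem 1. Sections I and II are auxiliary: they justify the usual Bethe ansatz steps and give the upper bound. Section III contains the central inequality, and Section IV derives the lower bound from it. We write $n=N_p$ and set $\phi=0$. Constants $C$ depend only on $N$.

## I. Bethe states and their completeness

Let $u_j=k_j/c$ and $R_{jl}(u)=(u+iP_{jl})/(u+i)$, where $P_{jl}$ exchanges two colours. Define

$$
\Lambda(u)=\mathrm{tr}_0\big[R_{0n}(u-u_n)\cdots R_{01}(u-u_1)\big],\qquad U_j=e^{ik_jL}\Lambda(u_j).
$$

For real $k$, the $U_j$ are commuting unitaries. In the region $x_1<\dots<x_n<x_1+L$, Yang's wave is

$$
\Psi_k(x)\,\xi=\sum_{\sigma\in S_n}e^{i\sum_jk_{\sigma(j)}x_j}\,Y_\sigma(k)\,\xi .
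$$

Here $Y_{\rm id}=1$, and moving $k_a$ to the right past its neighbour $k_b$ multiplies $Y_\sigma$ by $-PR(u_a-u_b)$.

If $U_j\xi=\xi$ for all $j$, this wave is an eigenfunction with energy $\sum k_j^2$ and momentum $\sum k_j$ [13]. It is nonzero for $\xi\neq0$ and distinct $k_j$. It vanishes if two $k_j$ coincide, because $-PR(0)=-1$.

**Lemma 1.** *The eigenfunctions with real, distinct $k_j$ span the Hilbert space.*

The bosonic analogues, and the support argument used below, go back to Ref. [14].

*Proof.* Let $\chi$ be smooth and supported in the open simplex $0<x_1<\dots<x_n<L$, and let $x$ lie in that simplex. For $s\in\mathbb Z^n$ put $U^s=\prod_jU_j^{s_j}$.

Each term of $\Psi_k(x)U^s$ contains a plane wave $e^{ik\cdot x'}$, where $x'$ is a permutation of $x$ shifted by $Ls$. By the Yang–Baxter and unitarity relations, its amplitude is a constant matrix times one factor $R(k\cdot\alpha/c)$ for each wall $x_a-x_b\in L\mathbb Z$ separating $x'$ from the simplex. Here $\alpha$ is the difference of two unit coordinate vectors, normal to the wall and pointing to the side of $x'$.

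The pole of $R$ lies in the lower half-plane, so each factor is a superposition of $e^{it k\cdot\alpha}$ with $t\ge0$. Integrating the term against $\hat\chi(k)$ therefore samples $\chi$ only at points $y=x'+\sum t_\alpha\alpha$ with $t_\alpha\ge0$. If $y$ lies in the simplex, then $\alpha\cdot(x'-y)>0$ for all these $\alpha$, and

$$
|x'-y|^2=-\sum t_\alpha\,\alpha\cdot(x'-y)\le0 .
$$

Thus only the identity term survives. For the Fejér kernel $\Delta_T=\sum_s\prod_j(1-|s_j|/T)_+\,U^s\ge0$, we obtain

$$
\chi(x)=\int\Psi_k(x)\,\Delta_T(k)\,\hat\chi(k)\,dk .
$$

In the same way, $U^s$ is a superposition of $e^{ik\cdot z}$ with $z\cdot s\ge L|s|^2$. Test $\Delta_T$ against translates of a nonnegative function whose Fourier transform is supported in $|z|<L$. Only $s=0$ contributes, so the mass of $\Delta_T\,dk$ per unit cube is bounded uniformly in $T$. A subsequence therefore converges to a positive matrix measure $\Delta$.

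Finally, $(1-U_j)^\dagger\Delta_T(1-U_j)$ is at most $4/T$ times the Fejér kernel with $j$ omitted. Hence $U_j\Delta=\Delta$, and $\chi$ is a superposition of Bethe eigenfunctions. ∎

## II. Spinon states and the upper bound

Choose $m\in\{N+1,\dots,2N\}$ such that $N$ divides $n+m$. Put $M_a=n-a(n+m)/N$ for $0\le a<N$, and $M_N=0$. With $\theta_j(x)=2\arctan(2x/j)$ and $\lambda^0_l=u_l$, Sutherland's equations [13] read

$$
k_jL+\sum_\alpha\theta_1(u_j-\lambda^1_\alpha)=2\pi I_j,\qquad Z_a(\lambda^a_\alpha)=2\pi J^a_\alpha,
\tag{S1}
$$

$$
Z_a(x)=\sum_{b=a\pm1}\sum_{\beta=1}^{M_b}\theta_1(x-\lambda^b_\beta)-\sum_{\beta=1}^{M_a}\theta_2(x-\lambda^a_\beta).
$$

Take the $I_j$ consecutive in $\mathbb Z+M_1/2$, with mean $\bar I\in[0,1)$. On level $a$, the admissible $J$ are the $M_{a-1}+M_{a+1}-M_a$ consecutive values centred at zero. All are filled, except for $m$ holes $J_h$ on level $N-1$. Summing (S1) gives $X=n\bar I-\sum_hJ_h$.

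We use the following published fact. A solution with real roots, distinct within each level, defines an $N$-dimensional space of polynomials whose discrete Wronskian vanishes at the inhomogeneities [16]. Every such space corresponds to a nonzero joint eigenvector of the transfer matrices, with the Bethe eigenvalues [17, Cor. 6.4]. So a real solution of (S1) with distinct $k_j$ is an eigenstate of (1).

We also need the functions

$$
\sigma_a(x)=\frac{\sin(\pi a/N)}{N[\cosh(2\pi x/N)-\cos(\pi a/N)]},\qquad F_a(x)=\int_0^x\sigma_a ,
$$

and the odd phase $\delta$ defined by

$$
\delta'(u)=\int d\omega\,e^{i\omega u-|\omega|/2}\,\frac{\sinh[(N-1)\omega/2]}{\sinh(N\omega/2)}\ \le\ \delta'(0).
\tag{S2}
$$

Note that $L_*=L+n\delta'(0)/c$ and $2e_*/(cL_*)=\mathcal J[1+o(1)]$.

**Lemma 2.** *For every choice of holes there is an eigenstate with internal energy*

$$
e=e_*+\mathcal J\Big[\sum_h\varepsilon\big(2\pi J_h/n+\pi/N\big)+o(1)\Big].
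$$

The proof uses the Yang–Yang action. Related arguments for the XXZ chain are in Ref. [15].

*Proof.* **Existence.** Let $\Theta_j$ be the even primitive of $\theta_j$. Equations (S1) are the stationarity conditions of

$$
S=\frac1c\sum_j\Big(\frac{Lk_j^2}2-2\pi I_jk_j\Big)+\sum_{a=0}^{N-2}\sum_{\alpha,\beta}\Theta_1(\lambda^a_\alpha-\lambda^{a+1}_\beta)-\sum_{a\ge1}\Big[\sum_{\alpha<\beta}\Theta_2(\lambda^a_\alpha-\lambda^a_\beta)+2\pi\sum_\alpha J^a_\alpha\lambda^a_\alpha\Big].
$$

Sorting the roots in the order of their $J$ lowers $S$, so we keep them sorted. Given points $\vartheta_h$, define

$$
\mathcal N_a=\tfrac12\sum_\alpha\mathrm{sgn}(x-\lambda^a_\alpha),\qquad
H_a=\tfrac12\delta_{a,N-1}\sum_h\mathrm{sgn}(x-\vartheta_h),\qquad
D_a=\mathcal N_a+H_a-\frac{Z_a}{2\pi}.
$$

The choice of the $M_a$ makes $D_a=O(1/x)$ at infinity.

Let $\mathcal K$ be the matrix convolution with symbol $(1+e^{-|\omega|})\delta_{ab}-e^{-|\omega|/2}\delta_{|a-b|,1}$. Its eigenvalues lie between $\sin^2(\pi/N)$ and $4$. Its inverse is $1+\mathcal R*$, where $\mathcal R=O(1/x^2)$ is smooth with square-integrable derivatives. Moreover, $(\mathcal K^{-1})_{a1}\,\theta_1'=2\pi\sigma_a$. With $G_a(x)=\sum_lF_a(x-u_l)$, the definitions give

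$$
\mathcal K^{-1}D=\mathcal N+\mathcal K^{-1}H-G,\qquad \frac{Z}{2\pi}=G+\mathcal R*(D-H).
\tag{S3}
$$

The derivative of $\pi\langle D,\mathcal K^{-1}D\rangle$ with respect to $\lambda^a_\alpha$ is $-2\pi D_a(\lambda^a_\alpha)$, taken at the midpoint of the jump. Comparing gradients gives

$$
S=\pi\langle D,\mathcal K^{-1}D\rangle+S_0(k,\vartheta)+\pi\sum_{\alpha,h}\Big[|\lambda_\alpha-\vartheta_h|-\mathrm{sgn}(J_\alpha-J_h)(\lambda_\alpha-\vartheta_h)\Big],
\tag{S4}
$$

where $\alpha$ runs over level $N-1$. The last sum is nonnegative. It vanishes when each $\vartheta_h$ sits among the roots in the order of its quantum number.

By (S3), $\|D\|_2\to\infty$ when a root escapes to infinity. Apart from its quadratic term, $S$ is uniformly Lipschitz in $k$. So $S$ has a minimum, which solves (S1). The roots and the $k_j$ are distinct because their quantum numbers are. Also $|k_j|\le C\rho$, so $u_l=O(1/\gamma)$.

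**Size of $D$.** Keep the minimizing $k$. As a trial configuration, place each root and each $\vartheta_h$, in order, at a point $|x|\le C\ln n$ where $G_a(x)=J+O(1)$. By (S3), $\mathcal K^{-1}D$ is then $O(1)$ on this interval and decays like the inverse distance outside it. Comparing the two configurations in (S4) shows that the minimizer, with the same $\vartheta_h$, obeys

$$
\|D\|_2^2\le C\ln n .
$$

**Averaging.** By (S3), $Z_a/2\pi=G_a+O(\sqrt{\ln n})$ on the whole line, and likewise for the first two derivatives. For $|x|\le2\sqrt{\ln n}$ we have $G_a'\ge ne^{-C\sqrt{\ln n}}$ and $|G_a''|\le CG_a'$.

On $B=\{|x|\le\sqrt{\ln n}\}$, consecutive roots are therefore $O(n^{-1/2})$ apart, and $Z_a'$ is constant between them up to a factor $1+o(1)$. A root in $B$ can be on the wrong side of $\vartheta_h$ only within $O(n^{-1/2})$ of it. Outside these $m$ short intervals, $D_a$ is a sawtooth of height one, with mean $o(1)$ over each tooth.

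The short intervals and the complement of $B$ are controlled by the $L^2$ bound and the exponential decay of $\sigma_a'$. Hence $\sigma_a'*D_a\to0$ uniformly on $|u|\le1$.

**Energy.** Convolving the first relation in (S3) with $\theta_1''$ now gives

$$
\sum_\alpha\theta_1'(u-\lambda^1_\alpha)=\sum_l\delta'(u-u_l)-2\pi\sum_h\sigma_{N-1}(u-\vartheta_h)+o(1).
$$

For $u=O(1/\gamma)$ the first sum on the right is $n\delta'(0)+O(n/\gamma^2)$, and $n/\gamma^2\to0$. Put $w=2\pi\sum_h\sigma_{N-1}(\vartheta_h)$. Then (S1) gives

$$
k_{j+1}-k_j=\frac{2\pi}{L_*-[w+o(1)]/c}.
$$

Since $e=n^{-1}\sum_{j>l}(k_j-k_l)^2$, we get $e=e_*+\mathcal J[w+o(1)]$. Direct integration shows that $2\pi\sigma_{N-1}=\varepsilon(2\pi F_{N-1}+\pi/N)$. As $F_{N-1}(\vartheta_h)=J_h/n+o(1)$, the lemma follows. ∎

Now start with all holes at the left end of their range, and move them one at a time to the right end in unit steps. For large $n$ this takes $mM_{N-1}>n$ steps, so $X$ visits every residue modulo $n$.

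At each stage, $m-1$ holes have $2\pi J_h/n=\pm\pi/N+o(1)$ and cost $o(\mathcal J)$. Let $p=2\pi J_h/n$ for the remaining hole. Using $\bar I\equiv(M_1+n-1)/2$ modulo $1$, we find

$$
2\pi(\ell-\phi_0)\equiv-p-\pi/N+o(1)\pmod{2\pi/N}.
$$

Since $\varepsilon$ is even, this proves the upper bound in (4).

## III. An inequality for all transfer-matrix eigenvalues

The approach is modelled on the inversion-relation method [19]. The analyticity that is usually assumed there is derived here from operator norms.

**Bounds in a strip.** Put $y=iu$, $y_l=iu_l$ and $\eta=(-1)^n$. Let $V_{a,b}$ be the $\mathfrak{gl}_N$ representation with $a$ rows of $b$ boxes. The operator $\mathcal P=\sum e_{\alpha\beta}\otimes E_{\beta\alpha}$ on $V_{a,b}\otimes\mathbb C^N$ has eigenvalues $b$ and $-a$. With $\mu=(b-a)/2$ and $\tau=(b+a)/2$, define

$$
t_{a,b}(y)=\mathrm{tr}_{V_{a,b}}\prod_l(\mathcal P_l-\mu-y+y_l).
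$$

Thus $\Lambda(u)=t_{1,1}(y)/\prod_l(1-y+y_l)$. These operators commute and satisfy the T-system [18]

$$
t_{a,b}(y+\tfrac12)\,t_{a,b}(y-\tfrac12)=t_{a+1,b}(y)\,t_{a-1,b}(y)+t_{a,b+1}(y)\,t_{a,b-1}(y),\qquad 0<a<N,\ \ b\ge1 .
$$

Transposition in $V_{a,b}$ turns $\mathcal P$ into $b-\mathcal P'$, where $\mathcal P'$ belongs to $V_{N-a,b}$. This gives

$$
t_{a,b}(y)^\dagger=\eta\,t_{N-a,b}(N/2-\bar y).
\tag{S5}
$$

Write $z=y-y_l$. On $\mathrm{Re}\,y=0$, each factor of $t_{a,b}$ is $|\tau-z|$ times a unitary. On $\mathrm{Re}\,y=N/2$, each transposed factor is $|\mu+z|$ times a unitary. The same boundary moduli belong to

$$
\kappa_{a,b}(z)=N\,\frac{\Gamma\big(1+\frac{\mu+z}N\big)\,\Gamma\big(1+\frac{\tau-z}N\big)}{\Gamma\big(1+\frac{\mu-z}N\big)\,\Gamma\big(\frac{\tau+z}N\big)} .
$$

For $0<a<N$ and $b\ge1$, this function is holomorphic and zero-free in the strip $0\le\mathrm{Re}\,z\le N/2$, and grows there like $|z|$.

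Fix a joint eigenvector, and let $f_{a,b}(y)$ be the eigenvalue of $t_{a,b}(y)/\prod_l\kappa_{a,b}(y-y_l)$. The Phragmén–Lindelöf principle gives, *for every eigenvector and every $n$*,

$$
|f_{a,b}(y)|\le\dim V_{a,b},\qquad 0\le\mathrm{Re}\,y\le N/2 .
\tag{S6}
$$

The three products in the T-system coincide when $t$ is replaced by $\kappa$. Write $f_a=f_{a,1}$ and $f=f_1$. Evaluating the scalar cases $a=0$, $a=N$ and $b=0$ gives $f_0=\eta$, $f_N=1$ and

$$
f_a(y+\tfrac12)f_a(y-\tfrac12)=f_{a+1}(y)f_{a-1}(y)+f_{a,2}(y)\prod_l\frac{\sin\frac\pi N(\frac a2-y+y_l)}{\sin\frac\pi N(\frac a2+y-y_l)} .
\tag{S7}
$$

Each ratio of sines has modulus below one in the open strip. Also $\kappa_{1,1}(iu)=(1-iu)e^{i\delta(u)}$, so the eigenvalue of $\Lambda$ is

$$
\Lambda(u)=f(iu)\prod_le^{i\delta(u-u_l)} .
\tag{S8}
$$

**Behaviour near the origin.** The product $t_{1,1}(y)\,t_{1,1}(-\bar y)^\dagger$ is the trace, over two auxiliary spaces, of $\prod_l(P_{0l}-z_l)(P^{\rm t}_{0'l}+z_l)$, where $z_l=y-y_l$.

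Each factor multiplies the auxiliary vector $\Omega=\sum_\alpha|\alpha\alpha\rangle$ by $1-z_l^2$. At $z_l=0$ its range lies along $\Omega$, so on the quotient by $\Omega$ it has norm $O(|z_l|)$. The trace is therefore $\prod_l(1-z_l^2)+O[(C\max|z_l|)^n]$. For a small $r_0=r_0(N)$ and $|y|,|u_l|\le r_0$, this gives

$$
f(y)\,\overline{f(-\bar y)}=1+O(2^{-n}).
\tag{S9}
$$

In particular $f$ has no zeros in this disc, and $|\ln|f||\le Cn$ there.

Up to $O(2^{-n})$, the harmonic function $-\ln|f|$ is odd under $y\to-\bar y$. By (S6) it is at least $-\ln N$ in the right half-disc. Let $w$ be the normal derivative of its odd part at $0$. Poisson's formula then gives $w\ge-C$, and bounds the function by $C(|w|+1)$ for $|y|\le r_0/2$. For small real $u$ we conclude that

$$
\arg f(iu)=-q-wu-R(u),\qquad R(0)=0,\quad |R'(u)|\le C(|w|+1)|u|,\quad -C\le w\le Cn .
\tag{S10}
$$

**Lemma 3.** *Let $n\to\infty$ with fixed parity and $\max|u_l|\to0$. If $q$ and $w$ converge to finite limits, these limits satisfy*

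$$
w\ge\varepsilon\big(q+\pi n(N-1)/N\big).
$$

*Proof.* By (S6) and the bound above, a subsequence of the $f_a$ converges in the open strip, and $f$ converges also in a disc around $0$. We keep the same names for the limits. Then $f(y)=\exp[-iq-wy+O(y^2)]$ and $f(y)\overline{f(-\bar y)}=1$ near $0$. The last term of (S7) tends to zero locally uniformly.

**The case $N=2$.** Equations (S5) and (S7) show that the modulus of $f$ tends to $1$ locally uniformly on both edges of the strip. With (S6), the limit obeys $|f|\le1$. By (S5), $f(\frac12)=i^nx$ with $x$ real. If $f$ is constant, the claim is immediate. Otherwise Julia's lemma [20], in the variable $e^{i\pi y}$, gives

$$
\frac w\pi\ge\frac{|e^{-iq}-i^nx|^2}{1-x^2}\ge|\sin(q+\pi n/2)| ,
$$

which is the claim.

**The case $N\ge3$.** The limit of (S7) is $f_a(y+\frac12)f_a(y-\frac12)=f_{a+1}(y)f_{a-1}(y)$ on a nonempty open strip. By induction no $f_a$ vanishes identically, so the relation continues all of them meromorphically to the plane. Solving it up to $f_N=1$ gives

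$$
\prod_{j=0}^{N-1}f(y+j)=\eta^{N-1}.
\tag{S11}
$$

Hence $f$ is a meromorphic function of $\zeta=e^{2\pi iy/N}\ne0$. It is bounded in the upper half-plane and unimodular on the real axis. Its canonical factorization [20] is

$$
f=A\,e^{i(\alpha_1\zeta-\alpha_2/\zeta)}\prod_jB_j(\zeta),\qquad |A|=1,\quad\alpha_1,\alpha_2\ge0 .
$$

Each $B_j$ has one of the forms

$$
\frac{1+r\zeta e^{i\beta}}{1+r\zeta e^{-i\beta}}\quad(r\le1),\qquad\qquad\frac{1+re^{-i\beta}/\zeta}{1+re^{i\beta}/\zeta}\quad(r<1),
$$

with $0<\beta<\pi$. By (S11), zeros and poles cancel in the product over rotations of $\zeta$ by $2\pi/N$. So, on each circle $|\zeta|=\text{const}$, the multiset of angles $\beta$ is symmetric under $\beta\to-\beta$ modulo $2\pi/N$. The rotated product of the $B_j$ on that circle equals $1$, as does that of the exponential. Therefore $A^N=\eta^{N-1}$.

At $\zeta=1$, the factor $B_j$ has phase $\pm p$, where $p=2\arg(1+re^{i\beta})\in(0,\beta]$. The derivative of its phase is

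$$
r\partial_rp=h_\beta(p):=\frac{\cos(p-\beta)-\cos\beta}{\sin\beta}.
$$

Consequently,

$$
-q=\arg A+\alpha_1-\alpha_2+\sum_j\pm p_j,\qquad \frac{Nw}{2\pi}=\alpha_1+\alpha_2+\sum_jh_{\beta_j}(p_j).
\tag{S12}
$$

Let $\hat\varepsilon=N\varepsilon/2\pi$, which equals $h_{\pi/N}$ on $[0,2\pi/N]$. It is a concave increasing function of the distance to $(2\pi/N)\mathbb Z$. So it is even and subadditive, and $\hat\varepsilon(p)\le|p|$. The function $h_\beta(p)$ increases with $\beta$, and with $p$ for $p\le\beta$. Hence

$$
h_\beta(p)\ge\hat\varepsilon(p)\qquad\text{for }\beta\ge\pi/N,\quad 0\le p\le\beta .
\tag{S13}
$$

It remains to treat zeros with $\beta<\pi/N$. By the symmetry above, each has its own partner on the same circle, with $\beta'>\pi/N$ and $\bar\beta=(\beta+\beta')/2\in(\pi/N)\mathbb Z$. Since $\bar\beta<\pi/2+\pi/2N$, we have $\pi/N\le\bar\beta\le\pi/2$. Put

$$
s=\tfrac12(r+r^{-1}),\qquad b=\cos\bar\beta,\qquad d=\cos\tfrac{\beta-\beta'}2,\qquad \Xi=\cosh(\ln r+i\bar\beta)+d .
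$$

Then $(1+re^{i\beta})(1+re^{i\beta'})=2re^{i\bar\beta}\,\Xi$, so $\bar p=(p+p')/2$ equals $\bar\beta+\arg\Xi$. Differentiation gives

$$
\sin\bar\beta\;r\partial_r\bar p=\frac{s+bd}{|\Xi|}\cos(\bar p-\bar\beta)-b,\qquad |\Xi|^2=(s+bd)^2-(1-b^2)(1-d^2).
$$

The fraction is at least $1$, and the cosine is nonnegative. Thus $r\partial_r\bar p\ge h_{\bar\beta}(\bar p)$, and (S13) yields

$$
h_\beta(p)+h_{\beta'}(p')\ge2\hat\varepsilon(\bar p)\ge\hat\varepsilon(p+p').
$$

Insert this for the pairs, and (S13) for all other zeros, into (S12). Subadditivity gives $w\ge\varepsilon(q+\arg A)$. Finally, $\arg A\equiv\pi n(N-1)/N$ modulo $2\pi/N$. ∎

## IV. The lower bound

Take $0\le X<n$. By Lemma 1, $e(X)$ belongs to a Bethe state with real $k_1<\dots<k_n$. We may take $\xi$ to be a joint eigenvector of all the $t_{a,b}$.

The upper bound gives $\sum k_j^2\le Cn\rho^2$. Hence $u_{\max}=\max|u_j|\le C\sqrt n/\gamma\to0$, and Section III applies. By (S8) and (S10), the conditions $U_j\xi=\xi$ become $Z(k_j)=2\pi I_j$ with integers $I_j$, where

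$$
Z(k)=kL+\sum_l\delta\Big(\frac{k-k_l}c\Big)-q-\frac{wk}c-R\Big(\frac kc\Big).
$$

On $[k_1,k_n]$ we have $Z'=L[1+O(1/\gamma)]>0$, so the $I_j$ increase strictly. By (S2),

$$
Z'\le L_*-\tilde w/c,\qquad \tilde w=w-C(|w|+1)u_{\max}.
$$

Measure the charge excitations by $W=\sum_jj(n-j)(I_{j+1}-I_j-1)\ge0$. Expanding the square gives

$$
\sum_{j>l}(I_j-I_l)^2\ge \frac{n^2(n^2-1)}{12}+nW .
$$

Therefore

$$
e(X)=\frac1n\sum_{j>l}(k_j-k_l)^2\ \ge\ \frac{\pi^2n(n^2-1)/3+4\pi^2W}{(L_*-\tilde w/c)^2}.
$$

By convexity of $x^{-2}$, this implies

$$
e(X)-e_*\ge\mathcal J\,\tilde w\,[1+o(1)]+\frac{4\pi^2W}{L^2}[1-o(1)].
\tag{S14}
$$

The left side is at most $C\mathcal J$ by Section II. So $w$ is bounded and $W=O(n^2/\gamma)$.

A gap in the quantum numbers after position $j$ shifts their mean $\bar I$ by a multiple of $(n-j)/n$. This fraction lies within $2j(n-j)/n^2$ of an integer. Hence $\bar I\equiv(n-1)/2+O(1/\gamma)$ modulo $1$.

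Now sum the equations $Z(k_j)=2\pi I_j$. The $\delta$ terms cancel, leaving $2\pi\ell=2\pi\bar I+q+o(1)$. It follows that

$$
q+\frac{\pi n(N-1)}N\equiv2\pi(\ell-\phi_0)+o(1)\pmod{2\pi}.
$$

Suppose the lower bound in (4) failed by a fixed multiple of $\mathcal J$ along some sequence of $(n,\gamma,X)$. Pass to a subsequence on which $n$ has fixed parity and on which $w$ and $q$ (modulo $2\pi$) converge. Lemma 3 and (S14) then give

$$
e(X)-e_*\ge\mathcal J\big[\varepsilon(2\pi(\ell-\phi_0))-o(1)\big],
$$

a contradiction. Together with Section II, this proves Theorem 1. ∎
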